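\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{invariant}{Invariant}

\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Heap}{\textsc{Heap}}
\newcommand{\Refresh}{\textsc{Refresh}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\drop}{\operatorname{drop}}
\newcommand{\est}{\hat g}

\title{Greedy Modularity Clustering in Nearly-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the greedy modularity algorithm of Newman and of Clauset, Newman and Moore, a standard form of hierarchical agglomerative clustering (HAC) for networks. Its known running time is nearly linear only when the dendrogram is shallow, and is quadratic on sparse graphs in the worst case. We give a deterministic algorithm that computes the exact greedy dendrogram of every unweighted graph in $O(m\log^2 n)$ time and linear space. The same bound holds at other resolutions, and for the constant Potts and LambdaCC objectives. These linkage measures are neither reducible nor triangle-based, so earlier nearly-linear algorithms for graph HAC do not apply to them. For integer edge weights with sum $W$ our running time is $\tilde O(\min\{W,n\sqrt m\})$, and we show that this bound is tight for combinatorial algorithms under the Boolean matrix multiplication conjecture. We also give an $\epsilon$-close algorithm for weighted graphs that runs in $O(\epsilon^{-1}m\log^2 n)$ time.
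\end{abstract}

\section{Introduction}

Hierarchical agglomerative clustering (HAC) is one of the oldest ways of organizing data. It begins with one cluster per object and keeps merging the pair of clusters that scores highest under a \emph{linkage measure}. The merges form a tree, the dendrogram. When the input is a graph with $n$ vertices and $m$ edges, one would like to compute this tree in time close to $m$.

Dhulipala, Eisenstat, \L\k{a}cki, Mirrokni and Shi~\cite{DELMS21} showed that this is possible for reducible, \emph{triangle-based} measures, in which a merge only changes the scores of edges to common neighbors of the merged clusters. A measure that penalizes large clusters does not have this property, because every merge changes the score of every edge at the new cluster. For one such measure, average-linkage, they obtained $\tilde O(n\sqrt m)$ time and asked for a nearly-linear exact algorithm. Bateni et al.~\cite{BDGHJL24} later showed that on weighted graphs no combinatorial algorithm achieves this, under the Boolean matrix multiplication (BMM) conjecture.

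In network analysis, the usual measure with a size penalty is the gain in \emph{modularity}~\cite{NG04}. Newman~\cite{Newman04} proposed HAC with this measure in 2004 and implemented it in $O(mn)$ time. In the same year Clauset, Newman and Moore~\cite{CNM04} improved the bound to $O(md\log n)$, where $d$ is the depth of the dendrogram. Their implementation, known as the CNM or ``fast greedy'' algorithm, is included in libraries such as igraph, NetworkX and SNAP. They observed that it takes $O(n\log^2 n)$ time on sparse graphs \emph{if} $d=O(\log n)$.

This condition can fail badly. On a star the depth is $n-1$ and the running time is quadratic. Wakita and Tsurumi~\cite{WT07} found that very unbalanced merges are also common in large social networks, where they keep the algorithm from scaling. The usual remedy has been to change the greedy rule, which changes the output. This leaves a basic question: can the greedy modularity dendrogram itself be computed in nearly-linear time, whatever its shape? In this paper we show that it can.

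\subsection{Our Contributions}

We consider all linkage measures of the form
\[
 g(A,B)=w(A,B)-\lambda\,x(A)\,x(B),
\]
where $w(A,B)$ is the weight of the edges between two clusters and $x$ is an additive measure of cluster size. This family includes modularity and several other objectives for community detection. All of our algorithms are deterministic and use $O(m)$ space.

\myparagraph{Unweighted graphs}
Our main result is an exact algorithm that runs in $O(m\log^2 n)$ time on every unweighted graph (Theorem~\ref{thm:main}). The bound that Clauset, Newman and Moore derived for balanced dendrograms can therefore be met in the worst case. To our knowledge, no subquadratic worst-case bound had been shown, even for $m=O(n)$.

The algorithm is simple. Each edge between two clusters keeps track of the size of its larger endpoint exactly, and of the size of its smaller endpoint lazily. The main new idea is in the analysis. Suppose that the highest gain in the graph is at distance $f$ below an integer. Since edge counts are integers, any pair with a similar gain must pay a size penalty of at least $f$. We use this to show that, apart from rare events, an edge that has to be re-examined twice sees its own distance to that integer double. This bounds the number of re-examinations by $O(m\log n)$.

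\myparagraph{Weighted graphs}
For positive integer weights with sum $W$, the same algorithm takes $O(W\log^2 n)$ time. A change in one line gives $\tilde O(n\sqrt m)$ time regardless of $W$ (Theorem~\ref{thm:weighted}). A change in another line gives an $\epsilon$-close algorithm that takes $O(\epsilon^{-1}m\log^2 n)$ time (Theorem~\ref{thm:approx}).

\myparagraph{A matching lower bound}
Under the BMM conjecture, no combinatorial algorithm improves on $\min\{W,n\sqrt m\}$ by a polynomial factor. This holds at every density $m=n^{\mu}$ with $1\le\mu<2$ (Theorem~\ref{thm:lower}). So finely graded weights can make greedy modularity clustering hard, whereas an unbalanced dendrogram alone cannot.

\subsection{Related Work}

Maximizing modularity is NP-hard~\cite{Brandes08}, so it is usually done heuristically. Several methods avoid unbalanced merges by rescaling the gain~\cite{WT07} or by merging many pairs at once~\cite{SC08}. The Louvain~\cite{Louvain} and Leiden~\cite{Leiden} methods use local moves. None of them computes the greedy dendrogram.

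For graph HAC with average-linkage, there are approximate algorithms with nearly-linear work, both sequential~\cite{DELMS21} and parallel~\cite{DELMS22}. The exact dendrogram can be computed in $O(md\log n)$ time~\cite{BDGHJL24}, which has the same dependence on the depth as the CNM bound.

We build on several known ideas. The organization around per-cluster neighbor-heaps, which are merged small-into-large, is that of~\cite{DELMS21}. That paper also directs each edge so that only one endpoint has to be up to date, and Theorems~\ref{thm:weighted} and~\ref{thm:approx} are the analogues of its two bounds for average-linkage. Keeping optimistic scores in a heap and correcting them at the top is the lazy greedy method of Minoux~\cite{Minoux78}, a form of which M\"ullner~\cite{Mullner11} uses for HAC. Our neighbor-heaps are dynamic convex hulls~\cite{BJ02}. Our lower bound adapts the reduction of Bateni et al.~\cite{BDGHJL24}, in which core vertices absorb one leaf per round.

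\subsection{Preliminaries}

The input is a simple undirected graph $G=(V,E,w)$ with $n$ vertices, $m$ edges and no isolated vertex. Edge weights are positive integers with sum $W$, so $W\ge m$, with equality for unweighted graphs. For disjoint sets $A,B\subseteq V$, we write $w(A,B)$ for the total weight of the edges between them, and we call the sets \emph{adjacent} if $w(A,B)>0$. We write $\deg(A)$ for the sum of the unweighted degrees of the vertices in $A$, so that $\deg(V)=2m$. We use $y^+=\max\{y,0\}$.

We work on a word RAM with $O(\log n)$-bit words, and assume that every integer in the input is at most $n^{O(1)}$. The notation $\tilde O$ hides factors polylogarithmic in $n$.

\section{Modularity-Based HAC}\label{sec:hac}

\myparagraph{Linkage Measures}
Our results apply to the following family.

\begin{definition}
A \emph{product linkage} is given by a positive integer \emph{mass} $x(v)$ for each vertex and a number $\lambda=p/q$, where $p$ and $q$ are positive integers. The mass of a set is $x(A)=\sum_{v\in A}x(v)$. The \emph{gain} of two disjoint sets is $g(A,B)=w(A,B)-\lambda\,x(A)\,x(B)$.
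\end{definition}

Let $x(v)$ be the weighted degree of $v$, and let $w(C)$ be the weight of the edges inside $C$. The modularity of a partition is
\[
 \sum_C\left(\frac{w(C)}{W}-\Bigl(\frac{x(C)}{2W}\Bigr)^2\right),
\]
and merging $A$ and $B$ changes it by $g(A,B)/W$ with $\lambda=1/(2W)$. Taking $\lambda=\gamma/(2W)$ gives modularity at resolution $\gamma$~\cite{RB06}. Unit masses give the constant Potts model~\cite{TVN11}. For other choices of $x$ and $\lambda$, the gain is the decrease in the LambdaCC objective~\cite{VGW18}.

\myparagraph{The Problem}
The greedy process starts from singletons. As long as two clusters are adjacent, it merges an adjacent pair of maximum gain. Ties are frequent in unweighted graphs, so we fix a rule for them. The edges are numbered $1,\dots,m$ in any order chosen by the user. The \emph{rank} of an adjacent pair is the smallest number of an edge between the two clusters, and ties go to the pair of smallest rank. An \emph{exact} algorithm outputs the resulting sequence of merges, which determines the dendrogram. The sequence includes the merges of negative gain, and the variant that stops at the peak of modularity is a prefix of it.

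Gains are additive:
\begin{equation}\label{eq:add}
 g(A\cup B,C)=g(A,C)+g(B,C).
\end{equation}
Thus a merge can create a pair that is better than all previous pairs. In other words, product linkages are not reducible, and the nearest-neighbor chain algorithm cannot be used for them.

\myparagraph{Links}
We call the edges of the contracted graph \emph{links}, and we follow them through time. Initially the links are the edges of $G$. When $A$ and $B$ merge, the link between them dies. If a third cluster $C$ is adjacent to just one of them, then its link survives, and that endpoint becomes $A\cup B$. If $C$ is adjacent to both, then both links die and a new link between $A\cup B$ and $C$ is born. The two old links are its \emph{parents}.

A link is a parent at most once, so fewer than $2m$ links ever exist. During the life of a link $e$, its weight $w(e)$ and its rank are fixed, and its gain $g(e)$ never increases. Let
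\[
 \drop(e)=(\text{gain of $e$ at birth})^+-(\text{gain of $e$ just before the merge that kills it})^+ .
\]

\begin{lemma}\label{lem:drop}
The sum of $\drop(e)$ over all links is at most $W$.
\end{lemma}
\begin{proof}
For a link that has parents, the first term of its drop is at most the sum of the terms subtracted in the drops of its parents. This follows from~\eqref{eq:add} and $(y+z)^+\le y^++z^+$. The sum is therefore at most the total of the first terms of the initial links, and each of these is at most the weight of the edge.
\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

In this section we describe the algorithm and prove our main result.

\myparagraph{Overview}
We cannot afford to update all links of a cluster each time it grows. We therefore treat the two endpoints of a link differently. One is its \emph{owner} and the other is its \emph{guest}. If the masses of the guests are held fixed, then the gains of the links owned by a cluster are linear functions of the mass of that cluster. The best of them is found by a single query to a convex hull, so the growth of an owner is cheap.

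We ignore the growth of a guest. This can only make a link look better than it is. If such a link appears to be the best in the graph, we correct it and try again. At each correction we make the endpoint of larger mass the owner. The analysis shows that with this rule there are few corrections.

\subsection{Algorithms}

\myparagraph{Data Structures and Common Primitives}
Each cluster stores its mass, its value of $\deg$, and a search tree of its links keyed by neighbor. Each link $e$ stores its weight, its rank, its owner and guest, and a \emph{recorded mass} $s(e)$. If the owner of $e$ is $B$, then the \emph{estimate} of $e$ is
\[
 \est(e)=w(e)-\lambda\,s(e)\,x(B),
\]
where $x(B)$ is the current mass of $B$. Links are compared by estimate, with ties going to the smaller rank.

The links owned by $B$ are kept in a \emph{neighbor-heap} $\Heap(B)$. It supports insertions, deletions and queries for the best link in $O(\log n)$ amortized time, and it needs no update when $x(B)$ changes (see Appendix~\ref{app:heap}). A global heap $H$ holds the best link of each nonempty neighbor-heap.

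The procedure \Refresh{} (Algorithm~\ref{alg:refresh}) chooses the owner of a link and records the mass of its guest. The procedure \Merge{} (Algorithm~\ref{alg:merge}) visits the links of only one of the two clusters. A link that survives a merge keeps its recorded mass, and the merged cluster takes over the role, owner or guest, of the endpoint that it replaces. Every link is refreshed at birth. Algorithm~\ref{alg:main} is the main loop.

\begin{algorithm}[t]
\caption{$\Refresh(e)$}\label{alg:refresh}
\begin{algorithmic}[1]
\State Remove $e$ from the neighbor-heap that holds it, if any.
\State Name the endpoints of $e$ as $A$ and $B$ so that $x(A)\le x(B)$.\label{line:owner}
\State Make $B$ the owner and $A$ the guest, and set $s(e)\gets x(A)$.
\State Insert $e$ into $\Heap(B)$, and update the entries of $A$ and $B$ in $H$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\Merge(e)$}\label{alg:merge}
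\begin{algorithmic}[1]
\State Name the endpoints of $e$ as $A$ and $B$ so that $\deg(A)\le\deg(B)$. Delete $e$.
\State Add $x(A)$ to $x(B)$ and $\deg(A)$ to $\deg(B)$. \Comment{$B$ now names the union}
\For{each remaining link $e'$ between $A$ and a cluster $C$}
  \If{there is a link $e''$ between $B$ and $C$}
    \State Replace $e'$ and $e''$ by a new link with their total weight and their smaller rank.
    \State \Refresh{} the new link.
  \Else
    \State Rename the endpoint $A$ of $e'$ to $B$. If $e'$ is in $\Heap(A)$, move it to $\Heap(B)$.
  \EndIf
\EndFor
\State Remove the entry of $A$ from $H$, and update the entry of $B$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\textsc{LazyHAC}(G,x,\lambda)$}\label{alg:main}
\begin{algorithmic}[1]
\State Create a cluster for each vertex and a link for each edge. \Refresh{} every link.
\While{$H$ is not empty}
  \State Let $e$ be the best link in $H$.
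  \If{$g(e)=\est(e)$}\label{line:test}
    \State Output the endpoints of $e$, and call $\Merge(e)$.
  \Else
    \State $\Refresh(e)$.\label{line:refresh}
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Masses are positive and clusters only grow. The following invariant is therefore immediate.

\begin{invariant}\label{inv}
Every link $e$ satisfies $g(e)\le\est(e)$, with equality if and only if its guest has not merged since the last refresh of $e$. Moreover, $\est(e)$ is at most the gain that $e$ had at that refresh.
\end{invariant}

\subsection{Analysis}

Let $R$ be the number of times that Algorithm~\ref{alg:main} executes Line~\ref{line:refresh}. The first lemma reduces everything to bounding $R$. Its proof is routine and appears in Appendix~\ref{app:framework}.

\begin{lemma}\label{lem:framework}
Algorithm~\ref{alg:main} is exact, uses $O(m)$ space, and runs in $O(m\log^2 n+R\log n)$ time. This holds however the owner is chosen in \Refresh.
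\end{lemma}

The next lemma is the heart of the paper. For a real number $y$, let $c(y)=\max\{1,\lceil y\rceil\}$ be the smallest positive integer that is at least $y$.

\begin{lemma}\label{lem:three}
Consider three consecutive refreshes of a link $e$, the first of which may be the one at its birth. Let $g_1,g_2,g_3$ be the gains of $e$ at these refreshes, and let $c=c(g_1)$. Then $g_3<g_1$, and at least one of the following holds.
\begin{enumerate}
\item[(a)] The product of the masses of the endpoints of $e$ at least doubles between the second and the third refresh.
\item[(b)] $c(g_3)<c$.
\item[(c)] $c-g_3\ge 2(c-g_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the clusters that exist at the second refresh \emph{old}. That refresh takes place because $e$ has the largest estimate of all links. By Invariant~\ref{inv}, this estimate is at most $g_1$, and no link has a gain above its own estimate. Hence
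\begin{equation}\label{eq:old}
 \text{every two adjacent old clusters have gain at most } g_1 .
\end{equation}
Let $A$ be the guest and $B$ the owner chosen by the second refresh, so that $x(A)\le x(B)$. The third refresh takes place only because the guest has grown, say to $A'\supsetneq A$. Let $\delta=x(A')-x(A)>0$. The owner has not shrunk, so
\begin{equation}\label{eq:loss}
 g_3\le g_2-\lambda\,\delta\,x(B)\le g_1-\lambda\,\delta\,x(B).
\end{equation}
In particular $g_3<g_1$. We now assume that (a) and (b) fail, and prove (c). Since (a) fails, $\delta<x(A)$. Since (b) fails, $c(g_3)=c$.

The set $A'$ is a union of at least two old clusters. Consider the first merge after the second refresh that involves a subset of $A'$. Both merged clusters lie in $A'$, because $A'$ is later a cluster. Both are old, because this merge is the first. Call them $Y$ and $Z$, where $Y\ne A$.

The algorithm is exact, and at the time of this merge $e$ was alive with gain at least $g_3$. Together with~\eqref{eq:old}, this gives
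\[
 g_3\le g(Y,Z)\le g_1 .
\]
The weight $w(Y,Z)$ is a positive integer, and it is at least $g(Y,Z)\ge g_3$. So $w(Y,Z)\ge c(g_3)=c$, and
\[
 \lambda\,x(Y)\,x(Z)=w(Y,Z)-g(Y,Z)\ge c-g_1 .
\]
We have $x(Y)\le\delta$, because $Y\subseteq A'\setminus A$. Likewise, either $Z=A$ or $x(Z)\le\delta<x(A)$, and in both cases $x(Z)\le x(A)\le x(B)$. Therefore $\lambda\,\delta\,x(B)\ge c-g_1$. By~\eqref{eq:loss}, $c-g_3\ge 2(c-g_1)$.
\end{proof}

The proof does not need the gains of successive merges to decrease. A cascade of merges with increasing gains is harmless, since it has to start with a merge of two old clusters.

\begin{theorem}\label{thm:main}
For every product linkage, Algorithm~\ref{alg:main} computes the exact sequence of greedy merges in $O(W\log^2 n)$ time and $O(m)$ space. In particular, the greedy modularity dendrogram of an unweighted graph can be computed in $O(m\log^2 n)$ time.
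\end{theorem}
\begin{proof}
By Lemma~\ref{lem:framework}, it is enough to show that $R=O(W\log n)$. Let $X=x(V)$. Define the \emph{gap} of a gain $y$ to be $c(y)-y$. Every gain is a multiple of $1/q$ and is at least $-\lambda X^2$, so a nonzero gap lies in $[1/q,\,1+\lambda X^2]$.

Put two gains in the same \emph{band} if they have the same value of $c(\cdot)$, and their gaps are either both zero or both in $[2^i,2^{i+1})$ for some integer $i$. Each band is an interval. There are at most $L=O(\log n)$ bands for each value of $c(\cdot)$.

Fix a link $e$. Its gain never increases, so it never returns to a band that it has left. Since $y^+\le c(y)\le y^++1$, the gain of $e$ takes at most $\drop(e)+2$ values of $c(\cdot)$. It therefore visits at most $(\drop(e)+2)L$ bands.

Number the refreshes of $e$ as $0,1,\dots,r$, where refresh $0$ is at its birth and the others are due to Line~\ref{line:refresh}. Apply Lemma~\ref{lem:three} to refreshes $2i$, $2i+1$ and $2i+2$, for each $0\le i<\lfloor r/2\rfloor$. The product of the endpoint masses never decreases and stays in $[1,X^2]$, so case (a) occurs at most $2\log_2X$ times. In case (b) the gain changes band. If (b) fails and (c) holds, then the gap at least doubles, and it ends up positive because $g_3<g_1$. So the gain changes band in this case too. Hence
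\[
 \lfloor r/2\rfloor\le 2\log_2X+(\drop(e)+2)L .
\]
We sum over the fewer than $2m$ links and apply Lemma~\ref{lem:drop}. This gives $R=O((m+W)\log n)=O(W\log n)$.
\end{proof}

\section{Weighted Graphs}\label{sec:weighted}

Theorem~\ref{thm:main} gives nearly-linear time whenever the average edge weight is polylogarithmic. We now give two bounds that do not depend on $W$.

\myparagraph{Algorithm}
With large weights, the mass of a cluster says little about its number of links. We therefore choose owners by degree, as in the classical orientation argument of Chiba and Nishizeki~\cite{CN85}. That is, we replace the condition in Line~\ref{line:owner} of \Refresh{} by $\deg(A)\le\deg(B)$.

\begin{theorem}\label{thm:weighted}
For every product linkage, the exact sequence of greedy merges can be computed in $O(n\sqrt m\log n+m\log^2 n)$ time and $O(m)$ space.
\end{theorem}
\begin{proof}
Charge each execution of Line~\ref{line:refresh} on a link $e$ to the first merge of the guest of $e$ since the previous refresh of $e$. This merge exists by Invariant~\ref{inv}, and a link is charged to a given merge at most once.

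Consider a cluster $A$ that is about to merge, and the links with guest $A$ that are charged to this merge. Each of them had the same set $A$ as its guest when it was last refreshed. Its owner $B$ had $\deg(B)\ge\deg(A)$ at that time, and has only grown since. Different links at $A$ have different owners, so there are at most $2m/\deg(A)$ such links. There are also at most $\deg(A)$ of them, and hence at most $\sqrt{2m}$. Thus $R\le 2(n-1)\sqrt{2m}$, and Lemma~\ref{lem:framework} applies.
\end{proof}

Since $m\le n\sqrt m$, the better of the two rules takes $O(\min\{W,n\sqrt m\}\log^2 n)$ time.

\subsection{Approximation algorithm}

Let $0<\epsilon<1$ and $\varphi(y)=y-\epsilon|y|$. We call an algorithm \emph{$\epsilon$-close} if each of its merges has gain at least $\varphi(g_{\max})$, where $g_{\max}$ is the largest gain of a link at that moment. For $g_{\max}\ge0$ this is the notion used in~\cite{DELMS21}.

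\begin{theorem}\label{thm:approx}
For every product linkage there is an $\epsilon$-close algorithm that runs in $O(\epsilon^{-1}m\log^2 n)$ time and $O(m)$ space.
\end{theorem}
\begin{proof}
Replace the test in Line~\ref{line:test} of Algorithm~\ref{alg:main} by $g(e)\ge\varphi(\est(e))$. The best link has $\est(e)\ge g_{\max}$ and $\varphi$ is increasing, so the algorithm is $\epsilon$-close.

Let $y$ and $y'$ be the gains of a link at two consecutive refreshes. Just before the second one, the link failed the test, and its estimate was at most $y$. So $y'<\varphi(y)$. From one refresh to the next, a positive gain thus shrinks by a factor of $1-\epsilon$ or more, a zero gain becomes negative, and a negative gain grows in absolute value by a factor of $1+\epsilon$ or more. Nonzero gains have absolute value between $1/q$ and $W+\lambda\,x(V)^2$. Hence each link is refreshed $O(\epsilon^{-1}\log n)$ times. The time and space analysis of Lemma~\ref{lem:framework} does not depend on which links are merged, and it gives the claimed bounds.
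\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that the dependence on the weights is necessary for combinatorial algorithms. As usual, this informal term excludes algebraic techniques such as fast matrix multiplication. The \emph{combinatorial BMM conjecture} states that no such algorithm multiplies two Boolean $k\times k$ matrices in $O(k^{3-\epsilon})$ time, for any $\epsilon>0$. By a theorem of Vassilevska Williams and Williams~\cite{VW18}, the conjecture implies the same statement for detecting a triangle in a $k$-vertex graph.

\myparagraph{Overview}
As in~\cite{BDGHJL24}, we keep two parts of a tripartite graph as \emph{core} vertices, and we spend one round of merges on each vertex $t$ of the third part. In a round, every core vertex absorbs one leaf, and the neighbors of $t$ do so last. If two of these neighbors are adjacent, they merge with each other first. For modularity the masses are determined by the edge weights, so we use pendant vertices to set them. We also have to keep the weights as small as possible. The details are in Appendix~\ref{app:lower}.

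\begin{lemma}\label{lem:reduction}
Let $F$ be a tripartite graph with parts of sizes $N$, $N$ and $s$, where $1\le s\le N/16$. In $O(N^2)$ time one can build a weighted graph with $n=4N(s+1)$, $m\le2N^2$ and $W=64sN^2$, such that its sequence of greedy modularity merges reveals, in $O(n)$ time, whether $F$ has a triangle. This holds for every way of breaking ties.
\end{lemma}

\begin{theorem}\label{thm:lower}
Fix $0<\sigma\le1$ and $\epsilon>0$. Under the combinatorial BMM conjecture, no combinatorial algorithm computes the sequence of greedy modularity merges in $O(N^{2+\sigma-\epsilon})$ time on all graphs with $n=O(N^{1+\sigma})$, $m=O(N^2)$ and $W=O(N^{2+\sigma})$.
\end{theorem}
\begin{proof}
Given a graph on $k$ vertices, take three copies of its vertex set, and join two vertices in different copies if their originals are adjacent. The result has a triangle if and only if the given graph has one. Split the third copy into $\lceil k/s\rceil$ groups of $s=\lfloor k^\sigma\rfloor$ vertices. Pad the last group with isolated vertices, and pad the first two copies to $N=16k$ vertices each. Apply Lemma~\ref{lem:reduction} to each group together with the first two copies. An algorithm as in the statement would then detect a triangle in time
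\[
 O\bigl(k^{1-\sigma}(k^2+k^{2+\sigma-\epsilon})\bigr)=O\bigl(k^{3-\min\{\sigma,\epsilon\}}\bigr). \qedhere
\]
\end{proof}

On these graphs $W$ and $n\sqrt m$ are both $O(N^{2+\sigma})$, so the theorem matches both of our exact bounds. As $\sigma$ ranges over $(0,1]$, the density exponent $\mu=2/(1+\sigma)$ ranges over $[1,2)$.

\section{Conclusion}

We showed that the greedy modularity dendrogram of any unweighted graph can be computed exactly in $O(m\log^2 n)$ time, and we determined the cost of edge weights for combinatorial algorithms.

Our results do not improve the bounds for average-linkage, and we do not resolve whether algebraic techniques can beat $n\sqrt m$ by a polynomial factor on weighted graphs, for that measure~\cite{BDGHJL24} or for modularity. We have not evaluated the algorithm experimentally. Finally, it would be interesting to handle directed and bipartite modularity. There the penalty is a sum of two products, and neither endpoint of a link need be the larger one.

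\appendix

\section{Neighbor-Heap Details}\label{app:heap}

We use the following result.

\begin{fact}[Brodal and Jacob~\cite{BJ02}]
A set of at most $k$ points in the plane can be maintained deterministically, in space linear in its size, under insertions and deletions that take $O(\log k)$ amortized time. Given a linear function, a point of the set that maximizes it can be found in $O(\log k)$ time.
\end{fact}

The number $q\,\est(e)$ is an integer, and the ranks of the live links are distinct integers in $[1,m]$. So comparing links by estimate, with ties going to the smaller rank, is the same as comparing the distinct integers $(m+1)q\,\est(e)-\rank(e)$. For a link owned by $B$, this integer equals
\[
 \bigl((m+1)q\,w(e)-\rank(e)\bigr)-(m+1)p\,x(B)\cdot s(e).
\]
We store $e$ in $\Heap(B)$ as the point $\bigl(s(e),\,(m+1)q\,w(e)-\rank(e)\bigr)$. This point does not depend on $x(B)$, and different links give different points. The best link is the unique maximizer of the linear function $(a,b)\mapsto b-(m+1)p\,x(B)\,a$. All numbers involved have $O(\log n)$ bits.

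One may instead use the simpler structure of Overmars and van Leeuwen~\cite{OvL81}, at the cost of one more logarithmic factor in the running times.

\section{Deferred Proofs}

\subsection{Framework Analysis}\label{app:framework}

\begin{proof}[Proof of Lemma~\ref{lem:framework}]
Whenever the mass or the neighbor-heap of a cluster changes, its entry in $H$ is updated before the next iteration of the main loop. So the link $e$ taken from $H$ is the best of all links by estimate.

Suppose that $e$ is merged, and let $e'$ be any other link. By Invariant~\ref{inv},
\[
 g(e')\le\est(e')\le\est(e)=g(e).
\]
If $g(e')=g(e)$, then the two estimates are equal, and so $\rank(e)<\rank(e')$. Hence $e$ is the pair chosen by the greedy process. A refreshed link passes the test in Line~\ref{line:test} until the next merge. So at most $m$ refreshes separate two merges, and the algorithm terminates.

A call to \Refresh{} performs $O(1)$ operations on the data structures, and takes $O(\log n)$ amortized time. The initialization and the executions of Line~\ref{line:refresh} therefore take $O((m+R)\log n)$ time.

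A call to \Merge{} performs $O(1)$ operations for each link at $A$, and there are at most $\deg(A)$ such links. Charge them to the $\deg(A)$ edge endpoints that lie in $A$. Since $\deg(A)\le\deg(B)$, the value of $\deg$ for the cluster containing a charged endpoint at least doubles. So each of the $2m$ endpoints is charged at most $\log_2(2m)$ times, and all merges together take $O(m\log^2 n)$ time.

At most $m$ links are alive at any time. Each is stored in two search trees and one neighbor-heap, so the space is $O(m)$. No step of this proof used the rule for choosing owners.
\end{proof}

\subsection{The Reduction}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let the parts of $F$ be $I$, $J$ and $\{1,\dots,s\}$. We call the $2N$ vertices of $I\cup J$ \emph{core} vertices.

\emph{Parameters.}
Let $h=16N$, $\lambda=1/(128sN^2)$, and $M_t=(3s+t-1)h$ for $1\le t\le s+1$. A leaf cluster will have mass $h$, and a core cluster will have mass $M_t$ at the start of round $t$. Define
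\[
 \delta_t=\lambda hM_t=\frac{2(3s+t-1)}{s},
 \qquad
 \theta_t=32s+4-\lambda M_t^2=32s+4-\frac{2(3s+t-1)^2}{s}.
\]
Then $6\le\delta_t\le8$ and $\theta_{t+1}=\theta_t-\delta_t-\delta_{t+1}$. The values $\theta_t$ decrease from $\theta_1=14s+4$ to $\theta_{s+1}=4$. For $t\le s$, let $b_t$ be the even integer in $[\theta_t+\delta_t-3,\ \theta_t+\delta_t-1)$.

\emph{The graph.}
Keep the edges of $F$ between $I$ and $J$, and give each of them weight $32s+4$. For each core vertex $v$ and each $t\le s$, attach a \emph{leaf} $(v,t)$ to $v$. If $v$ is adjacent to $t$ in $F$, the leaf is \emph{late} and its edge has weight $b_t$. Otherwise the leaf is \emph{early} and its edge has weight $b_t+4$. Call the edges defined so far \emph{ordinary}. Their weights are positive, even and at most $36s$.

Next, attach a new pendant vertex $u'$ to each core vertex or leaf $u$. Let $D_u$ be the total weight of the ordinary edges at $u$. The edge $uu'$ has weight $z_u=(M_1-D_u)/2$ if $u$ is a core vertex, and $z_u=(h-D_u)/2$ if $u$ is a leaf. These numbers are integers. For a core vertex, $D_u\le36s(N+s)\le40sN$ and $M_1=48sN$. For a leaf, $D_u\le36s\le8N$. In both cases $z_u\ge4N\ge64s$.

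With weighted degrees as masses, the set $\{u,u'\}$ has mass $D_u+2z_u$. This is $M_1$ for a core vertex and $h$ for a leaf. The total mass is therefore $2W=2N(M_1+sh)=128sN^2$. So $W=64sN^2$ and $\lambda=1/(2W)$, as modularity requires. The graph has $4N(s+1)$ vertices and at most $N^2+2Ns+2N(s+1)\le2N^2$ edges.

\emph{The pendant vertices merge first.}
Suppose that only pairs of the form $u,u'$ have merged so far. Any such pair that remains has gain
\[
 z_u\bigl(1-\lambda\,x(u)\bigr)\ge z_u(1-\lambda M_1)=z_u\Bigl(1-\frac{3}{8N}\Bigr)\ge48s .
\]
Every other link is a single ordinary edge, and has gain below $36s$. So all pairs $u,u'$ merge before anything else does. From now on we refer to $\{u,u'\}$ by the name $u$.

\emph{The rounds.}
We say that the process \emph{reaches round $t$} if at some moment every core vertex has absorbed exactly its leaves $1,\dots,t-1$, and no other ordinary edge has been contracted. It reaches round $1$. Suppose that it reaches round $t\le s$. As long as only leaves of round $t$ are absorbed from then on, a core cluster has mass $M_t$ before it absorbs its leaf and mass $M_{t+1}$ afterwards. The links then have the following gains.

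\begin{center}
\begin{tabular}{ll}
\toprule
Link & Gain\\
\midrule
an early leaf of round $t$ & $b_t+4-\delta_t\ge\theta_t+1$\\
two core clusters, both of mass $M_t$ & $\theta_t$\\
a late leaf of round $t$ & $b_t-\delta_t\in[\theta_t-3,\ \theta_t-1)$\\
two core clusters, not both of mass $M_t$ & at most $\theta_t-\delta_t\le\theta_t-6$\\
a leaf of a round $r>t$ & at most $b_r+4-\delta_t\le\theta_t-9$\\
\bottomrule
\end{tabular}
\end{center}

For the last row, we use $b_r+4\le\theta_r+\delta_r+3$ and $\theta_r\le\theta_t-\delta_t-\delta_r$.

By the table, all early leaves of round $t$ are absorbed first. After that, the core clusters of mass $M_t$ are exactly those of the neighbors of $t$ in $F$. If two of them are adjacent, which means that $t$ lies in a triangle, then the next merge joins two core clusters while their late leaves are still unabsorbed. Otherwise the second row of the table is empty, the late leaves are absorbed, and the process reaches round $t+1$.

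It follows that $F$ has a triangle if and only if two core clusters merge before all leaves have been absorbed. This can be checked by one scan of the merge sequence. The argument does not depend on how ties are broken.
\end{proof}

\end{document}
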